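\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Khr}{\widetilde{Kh}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Cone}{\operatorname{Cone}}
\newcommand{\Cu}{\mathrm{cup}}
\newcommand{\Ca}{\mathrm{cap}}
\newcommand{\pr}[2]{\langle #1,#2\rangle}

\title{Khovanov homology distinguishes rotant knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every $n\geq 3$, we show that turning over a rotor of order $n$ can change the reduced Khovanov homology of a knot, over every field. Hence the mutation invariance of odd Khovanov homology and of Khovanov homology over $\F_2$ does not extend to the rotations of order $3$, $4$ and $5$, although these preserve the Jones polynomial.
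\end{abstract}
\maketitle

\section{Introduction}
In 1989, Anstee, Przytycki and Rolfsen \cite{APR} generalized Conway mutation, adapting a construction of Tutte for graphs \cite{Tutte}. One cuts out of a link a tangle with $2n$ ends and $n$-fold rotational symmetry, turns it over, and puts it back. The two links are called \emph{$n$-rotants}. They proved that this preserves the Kauffman bracket for $n\leq 5$, the HOMFLY-PT polynomial for $n\leq 4$ (if the symmetry respects orientations), and the Kauffman polynomial for $n=3$.

For $n=2$ the operation is a mutation, and here the invariance of the Jones polynomial lifts to Khovanov homology \cite{Khovanov} over $\F_2$. Wehrli \cite{Wehrli} proved this for component-preserving mutations, and Bloom \cite{Bloom} proved that odd Khovanov homology \cite{ORS} is invariant under all mutations. This leaves the question whether the theorem of Anstee, Przytycki and Rolfsen lifts in the same way for $n=3,4,5$. To our knowledge it has not been answered. We show that the answer is negative in each case. Write $\Khr$ for reduced Khovanov homology.

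\begin{theorem}\label{thm:main}
For every $n\geq 3$ there are $n$-rotant knots $K$ and $K'$ such that the bigraded vector spaces $\Khr(K;\F)$ and $\Khr(K';\F)$ are non-isomorphic for every field $\F$. For $n=3$ there are infinitely many such pairs of ribbon knots.
\end{theorem}

The unreduced homology over $\F_2$ consists of two shifted copies of the reduced homology \cite{Shumakovitch}, and the odd and even theories agree modulo $2$ \cite{ORS}. Together with Bloom's theorem, this gives:

\begin{corollary}
Khovanov homology over $\F_2$ takes the same value on all pairs of $n$-rotant knots if and only if $n\leq 2$. The same is true of odd Khovanov homology over $\Z$. For each $n\geq3$, even Khovanov homology over $\Z$ also distinguishes a pair of $n$-rotant knots.
\end{corollary}

The closest earlier negative results concern other operations. Wehrli \cite{Wehrli03} found mutant links with different integral Khovanov homology, but by Bloom's theorem these have the same homology over $\F_2$. Dunfield, Garoufalidis, Shumakovitch and Thistlethwaite \cite{DGST} showed that genus $2$ mutation can change Khovanov homology.

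The main case of Theorem~\ref{thm:main} is $n=3$. We place three twisted ribbon bands symmetrically in a trivial rotor. Twisting a band moves a direct summand of the homology, as was observed in examples by Hedden and Watson \cite{HW} and proved over $\F_2$ by Wang \cite{Wang}; the summand comes from the splitting theorem of Levine and Zemke \cite{LZ}. We prove a local version of Wang's result and use it to isolate the part of the homology in which exactly one band takes part. The dimension of this part turns out to be a sum of absolute values of intersection numbers on a torus, and this sum changes under reflection. For $n\geq 4$ there is a shorter argument, based on the description of the lowest quantum degree due to Gonz\'alez-Meneses, Manch\'on and Silvero \cite{GMS}. Neither argument uses a computer. Both compare graded pieces, and we make no claim about total dimensions.

Section~\ref{s:rotors} defines rotants and splits Theorem~\ref{thm:main} into two propositions. Section~\ref{s:bracket} collects the facts about Bar-Natan's bracket that we need. In Section~\ref{s:bands} we construct the summand associated with a band and compute its contribution to homology. The two propositions are proved in Sections~\ref{s:three} and~\ref{s:four}.

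\section{Rotors}\label{s:rotors}
Mark the $2n$ points $\exp(\pi i(2k+1)/2n)$ on the boundary of the unit disk $\mathcal D\subset\mathbb R^2\subset\mathbb R^3$. Let $\rho$ be the rotation by $2\pi/n$ about the $z$-axis and $\varphi$ the rotation by $\pi$ about the $x$-axis. They generate a dihedral group which permutes the marked points freely and transitively.

\begin{definition}
An \emph{$n$-rotor} is a tangle diagram $R\subset\mathcal D$ which ends at the marked points and satisfies $\rho(R)=R$. If $S$ is any tangle diagram in the complementary disk with the same ends, the links $R\cup S$ and $\varphi(R)\cup S$ are \emph{$n$-rotants}. One calls $S$ the \emph{stator}.
\end{definition}

Two knots with diagrams of equal Kauffman bracket have the same Jones polynomial $V$, and the diagrams have the same writhe, because $V(1)=1$ and $V'(1)=0$. So by \cite{APR}, $n$-rotant knots share their Jones polynomial if $n\leq 5$, and their Kauffman polynomial if $n=3$.

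\begin{remark}\label{rem:cylinder}
For $n=3$ we use a different picture. Let $\Delta$ be a round disk containing the vertices $z_1,z_2,z_3$ of a concentric equilateral triangle, and consider tangles in $\Delta\times[-1,1]$ with ends $(z_j,\pm1)$. Let $\rho$ be the rotation by $2\pi/3$ about the core, and let $\varphi(z,\tau)=(r(z),-\tau)$, where $r$ is the reflection of $\Delta$ which exchanges $z_1$ and $z_2$. The six ends form a free orbit of the dihedral group, so an equivariant isotopy moves them to the marked points on the equator. A $\rho$-invariant tangle which misses the core then has a $\rho$-invariant diagram. It is therefore a $3$-rotor, and $\varphi$ turns it over.
\end{remark}

Theorem~\ref{thm:main} follows from the next two statements.

\begin{proposition}\label{prop:three}
There are $3$-rotant ribbon knots $K_m$ and $K'_m$, for $m\geq0$, with the following property. For all sufficiently large $m$ and every field $\F$, no shift makes $\Khr(K_m;\F)$ and $\Khr(K'_m;\F)$ isomorphic as homologically graded vector spaces. The $K_m$ represent infinitely many knot types.
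\end{proposition}

\begin{proposition}\label{prop:four}
For each $n\geq4$ there are $n$-rotant knots $K$ and $K'$ and an integer $j$ such that, for every field $\F$, we have $\Khr^{*,j}(K;\F)=0$ and $\Khr^{*,j}(K';\F)\neq0$.
\end{proposition}

\section{Brackets of tangles}\label{s:bracket}
Fix a field $\F$ and put $A=\F[X]/(X^2)$. Until Section~\ref{s:four} we disregard the quantum grading.

\subsection{Conventions}
A $(k,l)$-tangle has $k$ lower and $l$ upper ends, and $T\circ T'$ is $T$ stacked on top of $T'$. We write $[T]$ for Bar-Natan's bracket \cite{BN} of a tangle diagram. It is a bounded complex in the $\F$-linear category of crossingless tangles and dotted cobordisms. The relations are as usual: a sphere is $0$, a dotted sphere is $1$, two dots on a component give $0$, and a neck can be cut at the cost of a sum of two dots. The bracket is compatible with planar composition, and its homotopy type is an isotopy invariant up to shift.

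For a complex $C$, let $t^mC$ be $C$ with homological degrees raised by $m$. We write $C\sim C'$ if $C\simeq t^mC'$ for some $m$. We write $\one$ for the trivial $2$-braid, $\Cu$ and $\Ca$ for the trivial $(0,2)$- and $(2,0)$-tangles, and also use these symbols for their brackets. Let $\sigma$ be the crossing for which
\begin{equation}\label{eq:crossing}
[\sigma]\sim\Cone(\Cu\circ\Ca\longrightarrow\one).
\end{equation}

A closed circle is isomorphic to two copies of the empty tangle. After removing circles in this way, our complexes become bounded complexes of finitely generated projective modules over Khovanov's finite-dimensional arc algebra \cite{KhTangles}. In particular, they have the Krull--Schmidt property up to homotopy.

\subsection{Dots}
A point $p$ of a diagram $T$ gives a chain map $X_p$ of $[T]$, which adds a dot above $p$. If $p$ is an end of $T$, then $X_p$ commutes with all morphisms. If $p$ and $p'$ lie on the same component of $T$, then
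\begin{equation}\label{eq:dots}
X_p\simeq\pm X_{p'}.
\end{equation}
Indeed, the reversed saddle at a crossing is a homotopy which carries a dot through that crossing; see \cite{Wehrli} over $\F_2$ and \cite{BLS} for the signs. It follows that the equivalence induced by an isotopy commutes with the dot on each component, up to sign and homotopy.

\subsection{Reduction}\label{ss:reduced}
For tangles with one distinguished end $p$, the \emph{reduced category} is obtained by setting $X_p=0$. For $(1,3)$- and $(3,1)$-tangles we distinguish the single end. For $(1,1)$-tangles the two ends give the same quotient, and a complex $Y$ of such tangles becomes a complex of vector spaces. Let $h(Y)$ be the total dimension of its homology. Thus $h([T])$ is the dimension of $\Khr$ of the closure of $T$, based on the open strand.

Let $T$ and $T'$ be $(1,3)$-tangles and let $\overline T$ be the reflection of $T$ in a horizontal plane. Write $\Hom^*$ for homotopy classes of maps of all degrees in the reduced category. The usual duality for brackets \cite{BN,KhTangles} gives
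\begin{equation}\label{eq:duality}
\dim\Hom^*([T],[T'])=h([\overline T\circ T']).
\end{equation}

\subsection{Slopes}\label{ss:slopes}
The double cover of $\Delta$ branched over $z_1,z_2,z_3$ is a punctured torus. Let $\Lambda\cong\Z^2$ be its first homology, with intersection form $\pr{\cdot}{\cdot}$. Isotopy classes of arcs in $\Delta$ which join two of the $z_j$ and avoid the third correspond to primitive vectors of $\Lambda$ up to sign, which we call \emph{slopes}. The half twist $\sigma_v$ along an arc of slope $v$ acts by $a\mapsto a\pm\pr{v}{a}v$, with a sign that does not depend on $a$ or $v$.

Choose a $3$-braid $\beta$ which carries the segment $z_1z_2$ to the slope $a$, and let $\Cu_a$ be the rational $(1,3)$-tangle $\beta\circ(\Cu\otimes1)$. Here $\otimes1$ adds a vertical strand on the right. This tangle depends only on $a$. Let $\Ca_a=\overline{\Cu_a}$.

The closure of $\Ca_a\circ\Cu_b$ is a two-bridge link of determinant $|\pr{a}{b}|$. The reduced Khovanov homology of a non-split alternating link is free abelian, of rank equal to the determinant \cite{Lee,MO}. Hence \eqref{eq:duality} gives
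\begin{equation}\label{eq:thin}
\dim\Hom^*([\Cu_a],[\Cu_b])=|\pr{a}{b}|\qquad\text{if }\pr{a}{b}\neq0.
\end{equation}

\section{Operations involving bands}\label{s:bands}

\subsection{A twisted band}
Place a small round circle $O$ next to the trivial $2$-braid, and join it to the left strand by a trivial band. Slide the end of the band once around a meridian of $O$. This is an isotopy, after which the band passes once through the disk bounded by $O$ before it is attached to $O$.

Now let $c$ be a horizontal circle which encloses both strands and lies above $O$ and the band. Take the piece of the band between its passage through the disk and its end on $O$. Reroute this piece so that it rises to $c$ along an arc missing the disk, runs once around $c$, and returns along the same arc.

\begin{definition}
Let $N_0$ be the resulting $(2,2)$-tangle. Let $N_{m+1}$ be obtained from $N_m$ by inserting a half twist in the band. Its handedness is chosen so that the $0$-resolution of the new crossing cuts the band.
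\end{definition}

Two properties are visible from the construction. First, cutting the band of $N_m$ gives the split union of $\one$ and $O$. Second, $\Ca\circ N_m$ is isotopic to $\Ca$. Indeed, $c$ bounds a disk above the cap, so the rerouting can be undone, and the band becomes trivial.

The next lemma is a version for tangles of the results of \cite{LZ,Wang}. Complexes annihilated by cups and caps are familiar from the theory of categorified projectors \cite{CK,Rozansky}.

\begin{lemma}\label{lem:band}
There is a complex $\Xi$ of $(2,2)$-tangles such that
\[
\Ca\circ\Xi\simeq0,\qquad \Xi\circ\Cu\simeq0,\qquad [N_m]\sim\one\oplus t^m\Xi\quad\text{for all }m\geq0.
\]
\end{lemma}

\begin{proof}
Let $N_m^\circ$ be the diagram obtained by cutting the band of $N_m$ at the place where the next half twist is to be inserted. Let $s\colon[N_m^\circ]\to[N_m]$ and $s'\colon[N_m]\to[N_m^\circ]$ be the saddle maps. After shifting both complexes by the same amount, we may identify $[N_m^\circ]$ with $\one\otimes A$, where $A$ comes from $O$. Let $\iota$ and $\epsilon$ be the birth and the death of $O$. Let $X_O$ be the dot on $O$, and $X_e$ the dot at the lower left end.

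By neck cutting, $s's$ is the sum of the dots on the two sides of the cut. By \eqref{eq:dots} it is homotopic to $\pm X_O\pm X_e$. Since $\epsilon X_O\iota=\mathrm{id}$ and $\epsilon X_e\iota=0$, the map $i=s\iota$ has the left homotopy inverse $\pm\epsilon s'$. Therefore
\begin{equation}\label{eq:split}
[N_m]\simeq\one\oplus\Cone(i).
\end{equation}

Define $\Xi=\Cone(i)$ for $m=0$. We have $\Ca\circ[N_0]\sim\Ca$, so the Krull--Schmidt property gives $\Ca\circ\Xi\simeq0$. Next, $\Xi\circ\Cu$ is a bounded complex of free $A$-modules. Its underlying complex of vector spaces is $\Ca\circ\Xi\circ\Cu$, which is acyclic. Hence $\Xi\circ\Cu$ is contractible.

Suppose inductively that $[N_m]\sim\one\oplus t^m\Xi$. No shift of $\one$ is a summand of $\Xi$, because $\Ca\circ\Xi\simeq0$. Comparison with \eqref{eq:split} thus shows that $\Cone(i)\simeq t^m\Xi$.

In $N_m$, the circle $O$ has become part of the left strand. So \eqref{eq:dots} gives a sign $\eta$ with $sX_O\iota\simeq\eta X_es\iota=\eta s\iota X_e$. The pair $(\iota,\,X_O\iota-\eta\iota X_e)$ is an isomorphism from $\one\oplus\one$ to $\one\otimes A$, and it turns $s$ into $(i,0)$ up to homotopy. Consequently
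\[
[N_{m+1}]\sim\Cone(s)\simeq t^{-1}\one\oplus t^m\Xi\sim\one\oplus t^{m+1}\Xi.\qedhere
\]
\end{proof}

Together with \eqref{eq:crossing} and its mirror image, the lemma implies
\begin{equation}\label{eq:absorb}
[\sigma^{\pm1}]\circ\Xi\sim\Xi\sim\Xi\circ[\sigma^{\pm1}].
\end{equation}

\subsection{The constant $w$}
For a complex $C$ of $(2,2)$-tangles, let $\widehat C$ be the complex of $(1,1)$-tangles obtained by closing up the right strand. Put $w=h(\widehat\Xi)$. This number may depend on $\F$.

\begin{lemma}\label{lem:positive}
We have $w>0$.
\end{lemma}

\begin{proof}
Let $J$ be the closure of $\sigma\circ N_0$. By Lemma~\ref{lem:band} and \eqref{eq:absorb}, $\dim\Khr(J;\F)=1+w$. Kronheimer and Mrowka \cite{KM} proved that the reduced Khovanov homology of a nontrivial knot has rank greater than one over $\Q$, and hence over every field. So it suffices to show that $J$ is nontrivial.

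The knot $J$ is a band sum of $O$ and the closure of $\sigma$, which is an unknot having linking number $\pm2$ with $c$. Let $u$ and $x$ be meridians of these two unknots. The complement of the corresponding ribbon disk has fundamental group
\[
G=\langle x,u\mid u=g^{-1}xg\rangle,\qquad g=u^{\varepsilon}x^{k},\quad\varepsilon=\pm1,\quad k=\pm2,
\]
where $g$ is read along the band. By Fox calculus, the Alexander polynomial of $G$, in a variable $y$, is $1-y^{-k}+y^{-k-1}$ if $\varepsilon=1$, and $1+y^{1-k}-y^{-k}$ if $\varepsilon=-1$. In all four cases it has three terms, so $G$ is not cyclic. The group of a ribbon knot surjects onto the group of its ribbon disk. Hence $J$ is nontrivial.
\end{proof}

\begin{lemma}\label{lem:turn}
Rotate all the $N_m$ by $\pi$ about one of the three coordinate axes of the box containing them. Then Lemma~\ref{lem:band} holds for the rotated tangles, and the constant $w$ is unchanged.
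\end{lemma}

\begin{proof}
The proof of Lemma~\ref{lem:band} applies as it stands, with left and right or top and bottom exchanged.

The braid closure $L$ of $N_0$ has two components, and $\dim\Khr(L;\F)=2+w$ if the base point is on the left one. The closure of $\sigma\circ N_0\circ\sigma^{-1}$ is $L$ with the components exchanged. By \eqref{eq:absorb}, the dimension is therefore $2+w$ for the other base point as well. Each rotation of $N_0$ has closure $L$, so it yields the same constant.
\end{proof}

\subsection{Inserting the band along an arc}
Given a slope $v$, choose a $3$-braid $\beta$ carrying the segment $z_1z_2$ to $v$, and set
\[
\Xi_v=[\beta]\circ(\Xi\otimes1)\circ[\beta^{-1}].
\]
Then $\Xi_v\circ[\Cu_v]\simeq0$ and $[\Ca_v]\circ\Xi_v\simeq0$. The following formula is in the spirit of the relation between dimensions and intersection numbers found by Khovanov and Seidel \cite{KS}.

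\begin{lemma}\label{lem:formula}
For all slopes $a$, $b$ and $v$,
\[
h\bigl([\Ca_b]\circ\Xi_v\circ[\Cu_a]\bigr)=w\,|\pr{v}{a}|\,|\pr{v}{b}|.
\]
The same holds if $\Xi$ is replaced by one of the complexes from Lemma~\ref{lem:turn}.
\end{lemma}

\begin{proof}
Let $a_0$ be the image of the segment $z_2z_3$ under $\beta$, oriented so that $\pr{v}{a_0}=1$. We claim that, in the reduced category, $\Xi_v\circ[\Cu_a]$ is homotopy equivalent to a direct sum of $p=|\pr{v}{a}|$ shifted copies of $\Xi_v\circ[\Cu_{a_0}]$.

Choose the sign of $a$ so that $\pr{v}{a}=p$, and argue by induction on $p$. If $p=0$, then $a=\pm v$ and the complex is contractible. If $p=1$, then $a$ is the image of $a_0$ under a power of $\sigma_v$, and the claim follows from \eqref{eq:absorb}.

Let $p\geq2$. Choose $a'$ with $\pr{a'}{a}=1$. By adding a multiple of $a$ to it, arrange that $p'=\pr{v}{a'}$ satisfies $0\leq p'<p$. We cannot have $p'=0$, since then $a'=\pm v$ and $p=1$. Put $a''=a-a'$ and $p''=p-p'>0$.

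We have $a=\sigma_{a''}^{\pm1}(a')$. In the tangle $\Cu_a=\sigma_{a''}^{\pm1}\circ\Cu_{a'}$, the two resolutions of the crossing of $\sigma_{a''}^{\pm1}$ give $\Cu_{a'}$ and $\Cu_{a''}$. After exchanging the names $a'$ and $a''$ if necessary, and suppressing shifts, we obtain
\[
[\Cu_a]\sim\Cone\bigl(f\colon[\Cu_{a'}]\to[\Cu_{a''}]\bigr),\qquad\pr{a'}{a''}=\pm1.
\]
The claim will follow from the induction hypothesis once we show that $\Xi_v$ sends $f$ to a null-homotopic map.

Let $d=\sigma_v^2(a'')=a''+2\varepsilon p''v$, where $\varepsilon=\pm1$. Then
\[
\pr{a'}{d}=\pm1-2\varepsilon p'p'',\qquad\pr{a''}{d}=-2\varepsilon(p'')^2.
\]
These numbers are nonzero and have the same sign, and their sum is $\pr{a}{d}$. By \eqref{eq:thin},
\[
\dim\Hom^*([\Cu_a],[\Cu_d])=\dim\Hom^*([\Cu_{a'}],[\Cu_d])+\dim\Hom^*([\Cu_{a''}],[\Cu_d]).
\]
The long exact sequence of the cone now forces
\[
f^*\colon\Hom^*([\Cu_{a''}],[\Cu_d])\longrightarrow\Hom^*([\Cu_{a'}],[\Cu_d])
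\]
to vanish.

On the other hand, \eqref{eq:crossing} provides a map from the identity braid to a shift of $[\sigma_v]$, whose cone is a shift of $[\Cu_v\circ\Ca_v]$. Applying it twice gives a map $\kappa$ from $[\Cu_{a''}]$ to a shift of $[\Cu_d]$. Since $\Xi_v\circ[\Cu_v]\simeq0$, composition with $\Xi_v$ turns $\kappa$ into a homotopy equivalence. But $\kappa f=f^*(\kappa)\simeq0$. So composition with $\Xi_v$ turns $f$ into a null-homotopic map, and the claim is proved.

Read upside down, the same argument shows that $[\Ca_b]\circ\Xi_v$ is a sum of $|\pr{v}{b}|$ shifted copies of $[\Ca_{a_0}]\circ\Xi_v$ in the reduced category. The two reductions agree on $(1,1)$-tangles, so we may apply the two decompositions one after the other. This gives the stated formula, with $h([\Ca_{a_0}]\circ\Xi_v\circ[\Cu_{a_0}])$ in place of $w$. Cancelling $\beta$ against $\beta^{-1}$ shows that this last complex is $\widehat\Xi$ up to shift and homotopy. The final assertion follows from Lemma~\ref{lem:turn}.
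\end{proof}

\section{Proof of Proposition~\ref{prop:three}}\label{s:three}
We work in the cylinder of Remark~\ref{rem:cylinder}. The sides of the triangle $z_1z_2z_3$ have pairwise intersection numbers $\pm1$ in $\Lambda$. So we can choose coordinates in which they have slopes $(1,0)$, $(0,1)$ and $(1,1)$, the last being $z_1z_2$, and in which $\pr{(x,y)}{(x',y')}=\pm(xy'-x'y)$. An automorphism of $\Lambda$ is determined up to sign by its effect on these three slopes. Hence, after replacing $\rho$ by its inverse if necessary, the actions on slopes are
\[
\rho(x,y)=(-y,\,x-y),\qquad r(x,y)=(y,x).
\]
Put
\[
v=(3,1),\qquad a=(1,0),\qquad b=(2,1).
\]

\subsection{The knots}
Let $\gamma\colon[0,1]\to\Delta$ be an arc of slope $v$ which avoids the center of $\Delta$, and lift it to the arc $\alpha(\tau)=(\gamma(\tau),\tau/2)$. This arc joins two strands of the trivial $3$-braid and misses the core. The arcs $\alpha$, $\rho\alpha$ and $\rho^2\alpha$ are disjoint. Indeed, a common point of two of them would have the same parameter $\tau$ on both, so $\gamma(\tau)$ would be the center.

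Let $Q$ be a thin box around $\alpha$ which meets the braid in two short vertical arcs, and let $Q_i=\rho^i(Q)$ for $i\in\Z/3$. Replace the contents of $Q$ by $N_m$, and the contents of the other two boxes by the images of this copy under $\rho$ and $\rho^2$. The result is a $3$-rotor $R_m$.

\begin{definition}
Let $K_m$ be the closure of $\Ca_b\circ R_m\circ\Cu_a$, and let $K'_m$ be the closure of $\Ca_b\circ\varphi(R_m)\circ\Cu_a$.
\end{definition}

These links are $3$-rotants. Since $|\pr{a}{b}|=1$, the closure of $\Ca_b\circ\Cu_a$ is an unknot. Each of $K_m$ and $K'_m$ is obtained from this unknot by attaching three split unknots along three bands. Thus both are ribbon knots.

\subsection{Separating the summands}
Shrink the boxes and choose a diagram of $K_m$ in which they appear as three disjoint disks, with the rest of the diagram independent of $m$. For $I\subseteq\Z/3$, let $C_I$ be the reduced complex obtained by inserting $\Xi$ in the boxes $Q_i$ with $i\in I$, and $\one$ in the other boxes. Lemma~\ref{lem:band} gives, up to an overall shift,
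\begin{equation}\label{eq:blocks}
\Khr(K_m;\F)\cong\bigoplus_{I\subseteq\Z/3}t^{m|I|}H(C_I).
\end{equation}
The complex $C_\emptyset$ belongs to the unknot. Normalize the shift so that its one-dimensional homology lies in degree $0$.

Let $M$ bound the numbers of crossings in the chosen diagram of $K_0$ and in a similar diagram of $K'_0$. The case $m=0$ of \eqref{eq:blocks} shows that every $H(C_I)$ lies in degrees between $-M$ and $M$. This bound does not depend on $\F$.

Now let $m>2M$. Then $0$ is the lowest degree in which \eqref{eq:blocks} is nonzero. The part of \eqref{eq:blocks} in degrees between $m-M$ and $m+M$ consists exactly of the three summands with $|I|=1$. Let $B$ be its dimension, and define $B'$ in the same way from $K'_m$. An isomorphism between $\Khr(K_m;\F)$ and a shift of $\Khr(K'_m;\F)$ must match the lowest degrees. It would therefore imply $B=B'$.

\subsection{Counting}
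Consider the knot obtained by inserting $N_0$ in $Q_i$ alone and leaving the other two boxes trivial. Its reduced homology has dimension $1+\dim H(C_{\{i\}})$. With the other boxes out of the way, a vertical isotopy makes $Q_i$ horizontal. The knot is then the closure of
\[
\Ca_b\circ\beta\circ(N\otimes1)\circ\beta^{-1}\circ\Cu_a,
\]
where $\beta$ carries $z_1z_2$ to the slope $\rho^iv$, and $N$ is $N_0$ or one of its rotations. Lemma~\ref{lem:formula} yields
\[
\dim H(C_{\{i\}})=w\,|\pr{\rho^iv}{a}|\,|\pr{\rho^iv}{b}|.
\]
The boxes of $\varphi(R_m)$ contain rotated copies of $N_m$ and lie over the arcs $r\rho^i\gamma$. The same formula, with the same $w$, thus holds for $K'_m$ with the orbit of $v$ replaced by the orbit of $rv$.

For $u=(x,y)$ we have $|\pr{u}{a}|=|y|$ and $|\pr{u}{b}|=|x-2y|$. The values on the two orbits are as follows.
\[
\begin{array}{c|ccc|ccc}
 &\multicolumn{3}{c|}{\text{orbit of }v}&\multicolumn{3}{c}{\text{orbit of }rv}\\
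u&(3,1)&(-1,2)&(-2,-3)&(1,3)&(-3,-2)&(2,-1)\\ \hline
|\pr{u}{a}|&1&2&3&3&2&1\\
|\pr{u}{b}|&1&5&4&5&1&4\\ \hline
\text{product}&1&10&12&15&2&4
\end{array}
\]
Hence $B=23w$ and $B'=21w$. These differ by Lemma~\ref{lem:positive}, which proves the first assertion of Proposition~\ref{prop:three} for all $m>2M$.

Finally, $B>0$ shows that $\Khr(K_m;\F)$ is nonzero in two degrees at distance at least $m-M$. So the $K_m$ represent infinitely many knot types.\qed

\begin{remark}
If the absolute values are omitted, the products are $-1,10,12$ and $15,2,4$, and both sums equal $21$. This is no accident: the quadratic form $\sum_i\pr{\rho^iv}{\cdot}^2$ is invariant under $\rho$, and a binary quadratic form with this symmetry is also invariant under $r$. Homology detects the failure of this symmetry once absolute values are taken.
\end{remark}

\section{Proof of Proposition~\ref{prop:four}}\label{s:four}

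\subsection{The lowest quantum degree}
A link diagram $D$ is determined by its all-$0$ resolution, a union of circles in the sphere, together with one chord for each crossing. Conversely, any system of disjoint circles and chords arises from a diagram. The rotation $\varphi$ acts on such a system as a reflection of the plane.

The \emph{Lando graph} $G$ of $D$ has a vertex for each chord with both ends on the same circle. Two vertices are adjacent if their ends alternate on that circle. The \emph{independence complex} $I(G)$ is the simplicial complex whose faces are the sets of pairwise non-adjacent vertices.

Let $n_\pm$ be the numbers of positive and negative crossings, and let $k$ be the number of circles. The lowest quantum degree of the Khovanov complex is $n_+-2n_--k$. By \cite{GMS}, the Khovanov homology in this degree is the reduced cohomology of $I(G)$, up to a shift of the homological degree. The generators in this degree have all circles labelled $X$, so they lie in the reduced subcomplex. The same description therefore holds for $\Khr$ in quantum degree $j=n_+-2n_--k+1$.

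We use three standard facts; see for instance \cite{Kozlov,PS}. Here $N[y]$ consists of a vertex $y$ and its neighbors.
\begin{enumerate}
\item The independence complex of a disjoint union is the join of the independence complexes.
\item $I(G)$ is the mapping cone of the inclusion $I(G-N[y])\subset I(G-y)$.
\item If $y$ is the only neighbor of some vertex, then $I(G)\simeq\Sigma I(G-N[y])$.
\end{enumerate}
Let $P_k$ be the path with $k$ vertices. By (3), $I(P_3)\simeq S^0$, both $I(P_5)$ and $I(P_6)$ are homotopy circles, and $I(P_7)$ is contractible. The independence complex of a hexagon consists of two filled triangles joined by three edges, so it is homotopy equivalent to $S^1\vee S^1$.

\subsection{The knots}
Let $C$ be a circle which meets $\mathcal D$ in $n$ arcs $E_1,\dots,E_n$. These arcs join neighboring marked points, occur in this order along $C$, and are permuted by $\rho$ and $\varphi$. Let $F_i$ be the arc of $C$ between $E_i$ and $E_{i+1}$, with indices modulo $n$. Call a chord \emph{inner} if it lies on the side of $C$ containing the center of $\mathcal D$, and \emph{outer} otherwise.

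Inside $\mathcal D$, draw an inner chord $a_i$ from $E_i$ to $E_{i+1}$ for each $i$. Also draw seven chords $0_i,\dots,6_i$ with both ends on $E_i$, the even ones outer and the odd ones inner. The ends along $E_i$ appear in the following order, where we omit the index on the numbered chords:
\[
0,\ a_{i-1},\ 1,\ 0,\ 5,\ 6,\ 4,\ 5,\ 3,\ 4,\ 2,\ 3,\ 1,\ 2,\ a_i,\ 6.
\]
No two chords on the same side of $C$ alternate, so all of them can be drawn disjointly and $\rho$-invariantly.

The numbered chords on $E_i$ span a copy $\Gamma_i$ of the graph $\Gamma$ which consists of the hexagon $1,2,3,4,5,6$ and a vertex $0$ adjacent to $1$. The chord $a_i$ is adjacent to $6_i$ and $0_{i+1}$. By (3), $I(\Gamma)\simeq\Sigma I(P_3)\simeq S^1$.

Outside $\mathcal D$, draw disjoint outer chords $b_i$ from $F_i$ to $F_{i+1}$ for $2\leq i\leq n-1$. For $3\leq i\leq n-1$, add a short inner chord $\ell_i$ around one end of $b_i$. Then $b_i$ is adjacent to $a_i$ and $a_{i+1}$, and $\ell_i$ is adjacent only to $b_i$.

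To obtain a knot, add alongside each chord a parallel chain made of three new chords and two small circles, doing so $\rho$-invariantly in $\mathcal D$. The new chords join distinct circles, so the Lando graph is unchanged. In the link diagram, an original chord becomes a crossing and its chain becomes a row of three half twists. Each of these exchanges the two strands involved, so together they connect their four ends just as $C$ does. The diagram therefore represents a knot $K$.

The part of this diagram in $\mathcal D$ is an $n$-rotor. Let $K'$ be the rotant. It is a knot for the same reason. Orient both knots along $C$. Then $K'$ arises from $K$ by turning the rotor over and reversing all its strands, which changes no crossing sign. So the two diagrams have the same $n_+$, $n_-$ and $k$, and hence the same $j$.

Let $G$ and $G'$ be the Lando graphs of $K$ and $K'$. The reflection reverses the word along each $E_i$. Thus $G'$ has the same description as $G$, except that $a_i$ is adjacent to $0_i$ and $6_{i+1}$.

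\subsection{The independence complexes}
In either graph, apply (3) to $b_3,\dots,b_{n-1}$, using the vertices $\ell_i$. Since $n\geq4$, this deletes $a_3,\dots,a_n$. Now $a_2$ is the only neighbor of $b_2$, so we can apply (3) once more and delete $N[a_2]$. Let $G_1$ and $G'_1$ be the remaining graphs. Then
\[
I(G)\simeq\Sigma^{n-2}I(G_1),\qquad I(G')\simeq\Sigma^{n-2}I(G'_1).
\]

In $G_1$, the vertices $6_2$ and $0_3$ have been deleted, and $1_1$ is the only neighbor of $0_1$. Deleting $N[1_1]$ removes $6_1$. It leaves the path
\[
a_1,\ 0_2,\ 1_2,\ 2_2,\ 3_2,\ 4_2,\ 5_2
\]
as a connected component. Since $I(P_7)$ is contractible, so is $I(G)$. Thus $\Khr^{*,j}(K;\F)=0$.

In $G'_1$, the vertices $0_2$ and $6_3$ have been deleted. The components are $\Gamma_3-6_3\cong P_6$, the graphs $\Gamma_4,\dots,\Gamma_n$, and the graph $Y$ formed by $\Gamma_1$, $\Gamma_2-0_2$ and the vertex $a_1$, which is adjacent to $0_1$ and $6_2$. Every component other than $Y$ has a homotopy circle as its independence complex. Hence $I(G')$ is an iterated suspension of $I(Y)$.

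By (1) and (2), applied at $a_1$, the complex $I(Y)$ is the mapping cone of
\[
I(\Gamma-0)*I(\Gamma-\{0,6\})\longrightarrow I(\Gamma)*I(\Gamma-0),
\]
the join of the two inclusions. Here $\Gamma-0$ is a hexagon and $\Gamma-\{0,6\}$ is $P_5$. On reduced homology with coefficients in $\F$, the map is therefore the tensor product of a map $\F^2\to\F$ and a map $\F\to\F^2$. It has rank at most one, while its source has dimension two. So $I(Y)$ has nonzero reduced homology over $\F$, and $\Khr^{*,j}(K';\F)\neq0$.\qed

\end{document}
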